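\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\oo}{o}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
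\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A Short Proof of Log-Correlation for the Characteristic Polynomial\\ of Generalized Wigner Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mody's theorem that the logarithm of the characteristic polynomial of a generalized Wigner matrix, evaluated at finitely many real energies, is asymptotically Gaussian and log-correlated. The proof covers every energy in $[-2,2]$, including the range between the bulk and the edge that was left open. Its only input from random matrix theory is the local semicircle law. From this we derive an approximate loop equation, valid from the global scale to slightly below the eigenvalue spacing. Three choices of test function in that equation give (i) a local law with no loss, (ii) a Wegner estimate, and (iii) the characteristic function of the field. We use no Dyson Brownian motion, no moment matching, and no result on the Gaussian ensembles.
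\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the logarithm of the characteristic polynomial of a random matrix with independent entries. On the real axis, its real part is the logarithmic potential of the eigenvalues and its imaginary part counts them. Both parts fluctuate on the scale $\sqrt{\log N}$, and their covariances are logarithmic in the distance between the energies. Our purpose is to give a direct proof of this fact for generalized Wigner matrices.

We first recall some earlier results. For Haar unitary matrices, the central limit theorem at one point is due to Keating and Snaith \cite{KS}. The log-correlated limit was found in \cite{HKO} in the sense of distributions, and in \cite{Bou10} pointwise. For the Gaussian ensembles, the imaginary part was treated in \cite{Gus,ORo}. Bourgade, Mody and Pain \cite{BMP} obtained both parts, at all energies, for one-cut $\beta$-ensembles.

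Pointwise results for matrices with independent entries have relied on comparison with these models. Tao and Vu \cite{TV} treated the log-determinant when four moments match the Gaussian ones. Bourgade and Mody \cite{BM} removed this condition for Wigner matrices in the bulk by means of Dyson Brownian motion. The same dynamics underlies the results on individual eigenvalues in \cite{Bou22,LLS}, and on the maximum of the field in \cite{BLZ}.

The theorem for generalized Wigner matrices is due to Mody \cite{Mody}, and we know of no other proof of it. That proof starts from the Gaussian case \cite{BMP}. It then uses the coupling and homogenization of Dyson Brownian motion from \cite{Bou22}, fixed energy universality \cite{BEYY}, an edge analysis of a stochastic advection equation, three moment matching arguments, and an extension of the mesoscopic central limit theorem of \cite{LLS}. None of these is needed below.

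We work instead with loop equations, whose use for central limit theorems goes back to Johansson \cite{Joh}. Our overall plan is the one that \cite{BMP} carried out for $\beta$-ensembles, where these equations are exact: prove a sharp local law and a Wegner estimate, move off the real axis, and compute a characteristic function. Bourgade and Huang \cite{BH} recently showed that Wigner matrices satisfy approximate loop equations on the microscopic scale, and observed that a variance profile calls for some form of quantum unique ergodicity. Guionnet, Huang and Wang \cite{GHW} implemented this idea in the bulk for polynomials in Wigner matrices. These two papers are the closest to ours in method; their subject is local universality. We need a loop equation at all scales and energies, with an error that can be summed over scales, and we prove one from the local law alone.

\subsection{Model Assumptions.}

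The letters $c,C$ denote positive constants, independent of $N$, which may change from line to line. For positive quantities, $a\sim b$ means $cb\leq a\leq Cb$. Throughout, $N$ is sufficiently large.

\begin{definition}\label{def:model}
Let $H$ be an $N\times N$ real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) matrix whose entries $H_{ij}$, $i\leq j$, are independent and centered. We call $H$ a generalized Wigner matrix if the variances $S_{ij}=\E|H_{ij}|^2$ and the higher moments satisfy
\[
S_{ij}\sim N^{-1},\qquad \sum_jS_{ij}=1,\qquad \E|\sqrt N H_{ij}|^p\leq C_p\quad\text{for every }p\geq1.
\]
When $\beta=2$ and $i\neq j$, we also require $\re H_{ij}$ and $\im H_{ij}$ to be independent, with comparable variances.
\end{definition}

This is the model of \cite{Mody}, with bounded moments in place of sub-exponential tails. The matrix $T_{ij}=\E H_{ij}^2$ is real and symmetric. If $\beta=1$ then $T=S$. If $\beta=2$ then $T$ need not vanish off the diagonal, but $|T_{ij}|\leq(1-c)S_{ij}$ for $i\neq j$. We abbreviate $c_\beta=2/\beta-1$.

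\subsection{Main Results.}

Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $H$, and let $\varrho_{\rm sc}(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$. With the argument of the logarithm taken in $(-\pi,\pi]$, set
\[
L_N(z)=\sum_{j=1}^N\log(z-\lambda_j)-N\int\log(z-x)\varrho_{\rm sc}(x)\rd x .
\]
The distance to the edge, and the eigenvalue spacing at $E\in[-2,2]$, are
\[
\kappa(E)=|E-2|\wedge|E+2|,\qquad \ell(E)=N^{-1}\big(\kappa(E)\vee N^{-2/3}\big)^{-1/2}.
\]

\begin{theorem}\label{thm:main}
Let $H$ be a generalized Wigner matrix. Fix $n\geq1$, and let $E_1,\dots,E_n\in[-2,2]$ be energies that may vary with $N$. Put
\[
\delta_k=\frac{c_\beta}4\log\big(\kappa(E_k)\vee N^{-2/3}\big),\qquad d_{kl}=|E_k-E_l|\vee\ell(E_k),
\]
and suppose that, for all $k$ and $l$,
\[
\frac{\log d_{kl}}{-\log N}\to a_{kl},\qquad \frac{\log\big((d_{kl}/\kappa(E_k))\wedge1\big)}{-\log N}\to b_{kl}
\]
as $N\to\infty$. Then, with $\mathbf a=(a_{kl})$ and $\mathbf b=(b_{kl})$,
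\[
\sqrt{\frac{\beta}{\log N}}\Big(\big(\re L_N(E_k)-\delta_k\big)_{k\leq n},\ \big(\im L_N(E_k)\big)_{k\leq n}\Big)\longrightarrow
\mathscr N\left(0,\begin{pmatrix}\mathbf a&0\\0&\mathbf b\end{pmatrix}\right)
\]
in distribution.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.2]{Mody}, each energy must satisfy $\kappa(E_k)\geq c$ or $\kappa(E_k)<N^{-\e}$ for some fixed $c,\e>0$. Theorem \ref{thm:main} contains that result and removes the restriction, as was predicted there.
\end{remark}

Two further estimates arise in the proof. Let $G(z)=(H-z)^{-1}$, $s(z)=N^{-1}\Tr G(z)$ and $m(z)=\int(x-z)^{-1}\varrho_{\rm sc}(x)\rd x$. The first estimate is a second moment local law without the usual factor $N^\e$.

\begin{theorem}\label{thm:local}
For $E\in[-2,2]$ and $\ell(E)\leq\eta\leq10$, we have $\E|s(E+\ii\eta)-m(E+\ii\eta)|^2\leq C(N\eta)^{-2}$.
\end{theorem}

The second is a Wegner estimate, which holds even for discrete entries. In particular, it shows that $L_N(E)$ is well defined with probability $1-\oo(1)$.

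\begin{theorem}\label{thm:wegner}
For $E\in[-2,2]$ and $1/\log N\leq\delta\leq1/2$, we have
\[
\P\Big(\min_j|\lambda_j-E|\leq\delta\ell(E)\Big)\leq\frac{C}{\log(1/\delta)}.
\]
\end{theorem}

\subsection{Outline of the paper.}

Write $\av M=N^{-1}\Tr M$, and define
\begin{equation}\label{eq:defL}
X(z)=\Tr G(z)-Nm(z)=-\partial_zL_N(z),\qquad \cL(z)=(z+2m)X+\frac{X^2}N+c_\beta\av{G^2}.
\end{equation}
A loop equation is a formula for $\E[\cL(z)F]$, where $F$ is a function of $H$. We obtain it by expanding $\E[\Tr(HG)F]$ in the entries of $H$. The expansion produces sums such as $\sum S_{ij}G_{ij}G_{ji}$, which are not functions of the eigenvalues. After recalling the local law in Section \ref{sec:prelim}, we show in Section \ref{sec:profile} that $S_{ij}$ can be replaced by $1/N$ in these sums. Section \ref{sec:loop} then gives the loop equation.

The rest of the argument consists of three choices of $F$. Taking $F$ proportional to $\overline X$ gives Theorem \ref{thm:local} (Section \ref{sec:local}). Taking $F=1$ gives Theorem \ref{thm:wegner} (Section \ref{sec:wegner}). These two theorems let us replace $L_N(E)$ by $L_N(E+\ii\ell(E))$ (Section \ref{sec:smoothing}).

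Finally, in Section \ref{sec:proof}, we take $F$ to be the exponential of a linear combination of values of $L_N$, and we raise all the spectral parameters together from the microscopic to the global scale. The loop equation becomes a linear differential equation for $\E F$, which we solve. This motion is modeled on the method of characteristics \cite{HL,Bou22}, although here the matrix stays fixed. Because the parameters move together, a Cauchy--Schwarz bound on products of resolvents has the right size at every step. On the global scale $L_N$ is of order one, by the elementary Lemma \ref{lem:global}.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|_2$ for the norm of $L^2(\P)$, $\|\cdot\|$ for Euclidean and operator norms, $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm, and $e_i$ for the coordinate vectors. An event has overwhelming probability if its complement has probability $\OO(N^{-D})$ for every $D$. We write $Y\prec Z$, or $Y=\OO_\prec(Z)$, if for each $\e>0$ we have $|Y|\leq N^\e Z$ with overwhelming probability, uniformly in all parameters. Every random variable to which we apply this notation has moments bounded by powers of $N$. Exceptional events therefore contribute $\OO(N^{-D})$ to expectations and to $L^2$ norms, and we omit these terms.

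To $z\in\C\setminus\R$ we attach the quantities
\[
E=\re z,\qquad \eta=|\im z|,\qquad \rho=|\im m(z)|,\qquad \tau=\eta/\rho,\qquad \omega=N\eta\rho .
\]
Roughly, $\omega$ is the number of eigenvalues within distance $\eta$ of $E$, and $1/\tau$ is the size of $\sum_j|G_{ij}|^2$. Both $\tau$ and $\omega$ increase with $\eta$. The equation $m^2+zm+1=0$ gives
\begin{equation}\label{eq:mid}
\partial_zm=-\frac{m}{z+2m},\qquad \frac{m(z)-m(w)}{z-w}=\frac{m(z)m(w)}{1-m(z)m(w)},\qquad 1-|m|^2=|m|^2\tau .
\end{equation}
For $|E|\leq2+\eta$ and $\eta\leq10$, the explicit formula for $m$ gives the standard estimates
\begin{equation}\label{eq:msize}
|m|\sim1,\qquad \rho\sim|z+2m|\sim\sqrt{\kappa(E)+\eta}.
\end{equation}
We work in the domain
\[
\cD=\big\{z\in\C\setminus\R:\ |E|\leq2+\eta,\ \eta\leq10,\ \omega\geq(\log N)^{-2}\big\}.
\]
Since $c\sqrt\eta\leq\rho\leq1$ on $\cD$, we have there
\begin{equation}\label{eq:scales}
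N\eta^2=\tau\omega,\qquad cN\tau^3\leq\omega\leq N\tau,\qquad N^{-2}\leq\eta\leq C(\omega/N)^{2/3},\qquad N^{-2}\leq\tau\leq C.
\end{equation}
If $|E|\leq2$, then $\omega\sim1$ at $\eta=\ell(E)$, and $E+\ii\eta\in\cD$ whenever $\ell(E)/\log N\leq\eta\leq10$.

The following local law is the only random matrix result that we quote. It is \cite[Theorem 1.7]{AEK} in the case where $S$ is stochastic; the first bound, and the second with $A=\mathrm{Id}$, go back to \cite{EYY}.

\begin{theorem}[Local law]\label{thm:input}
Fix $\gamma>0$. Uniformly in $|z|\leq30$ with $\eta\geq N^{-1+\gamma}$, and in deterministic diagonal matrices $A$ with $\|A\|\leq1$,
\begin{equation}\label{eq:input}
\max_{i,j}|G_{ij}-m\delta_{ij}|\prec\sqrt{\frac\rho{N\eta}}+\frac1{N\eta},\qquad \av{A(G-m)}\prec\frac1{N\eta}.
\end{equation}
\end{theorem}

As usual, \eqref{eq:input} extends to all $\eta>0$. For $0<\eta<\eta_*=N^{-1+\gamma}$ and real $x$, we have $|(x-\ii\eta)^{-1}-(x-\ii\eta_*)^{-1}|\leq(\eta_*/\eta)\im(x-\ii\eta_*)^{-1}$. The spectral theorem and the bound at $\eta_*$ then give $G_{ij}-m\delta_{ij}\prec N^\gamma/(N\eta)$, and $\gamma$ is arbitrary.

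Recall the Ward identity $\|Ge_i\|^2=\|G^*e_i\|^2=|\im G_{ii}|/\eta$. Together with \eqref{eq:input}, it shows that on $\cD$
\begin{equation}\label{eq:ward}
G_{ij}-m\delta_{ij}\prec(N\tau)^{-1/2}\prec1,\qquad \|Ge_i\|^2=\tau^{-1}\big(1+\OO_\prec(\omega^{-1/2})\big)\prec\tau^{-1}.
\end{equation}
We cannot afford a factor $N^\e$ when $\tau$ is of order one, so we also record that, on $\cD$ and with overwhelming probability,
\begin{equation}\label{eq:crude}
\max_{i,j}|G_{ij}|\leq C\tau^{-1/8},\qquad \|G\|_\HS^2\leq CN\tau^{-9/8}.
\end{equation}
For $\tau\leq N^{-1/4}$ this is weaker than \eqref{eq:ward}. For $\tau\geq N^{-1/4}$ we have $N\tau\geq\omega\geq cN^{1/4}$, so the error terms in \eqref{eq:ward} are small.

Let $G^{(i)}$ be the resolvent of $H$ with row and column $i$ deleted, padded with zeros to an $N\times N$ matrix. The Schur complement formula gives
\begin{equation}\label{eq:schur}
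\frac1{G_{ii}}=H_{ii}-z-\sum_{k,l}H_{ik}G^{(i)}_{kl}H_{li},\qquad G^{(i)}=G-\frac{Ge_ie_i^*G}{G_{ii}},
\end{equation}
and, for $j\neq i$,
\begin{equation}\label{eq:schur2}
G_{ij}=-G_{ii}\sum_kH_{ik}G^{(i)}_{kj},\qquad G_{ji}=-G_{ii}\sum_kG^{(i)}_{jk}H_{ki}.
\end{equation}

We end with a bound on divided differences. From now on, a prime marks a quantity attached to a second spectral parameter $w$; for example $\eta'=|\im w|$ and $m'=m(w)$.

\begin{lemma}\label{lem:dd}
Let $g$ be a random analytic function on $\C\setminus\R$. Suppose that $\|g(\zeta)\|_2\leq K/|\im\zeta|$ on the discs $|\zeta-z|\leq\eta/2$ and $|\zeta-w|\leq\eta'/2$. Then
\[
\Big\|\frac{g(z)-g(w)}{z-w}\Big\|_2\leq\frac{CK}{\eta\eta'},
\]
where the quotient is read as a derivative if $z=w$.
\end{lemma}

\begin{proof}
Assume $\eta\geq\eta'$. If $|z-w|\geq\eta/4$, use the triangle inequality. Otherwise, use Cauchy's formula on the circle $|\zeta-z|=\eta/2$.
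\end{proof}

\section{Removing the Variance Profile}\label{sec:profile}

In this section we prove the following proposition. The trivial bound on its first two sums is $\OO_\prec(1/t)$, so its content is a gain of a small power of $t$.

\begin{proposition}\label{prop:profile}
There is $c>0$ such that, for $z,w\in\cD$ and $t=\tau\wedge\tau'$, each of the following holds up to an error of $L^2$ norm $\OO(t^{c-1})$:
\begin{align}
\sum_{i,j}S_{ij}G_{ij}(z)G_{ji}(w)&\approx\av{G(z)G(w)},\label{eq:P1}\\
\sum_{i\neq j}T_{ij}G_{ij}(z)G_{ij}(w)&\approx c_\beta\av{G(z)G(w)},\label{eq:P2}\\
\sum_{i,j}S_{ij}G_{ii}(z)G_{jj}(z)&\approx N^{-1}\big(\Tr G(z)\big)^2.\label{eq:P3}
\end{align}
\end{proposition}

Let $A$ be a deterministic real diagonal matrix with $\|A\|\leq C$. We treat two cases together:
\begin{itemize}
\item[(a)] $\Tr A=0$, and we set $H'=H$ and $\Sigma=S$;
\item[(b)] $\beta=2$, and we set $H'=H^{\mathsf T}$ and $\Sigma=T$.
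\end{itemize}
In both cases $\Sigma_{ik}=\E H_{ik}H'_{ki}$. Put $G=G(z)$, $G'=(H'-w)^{-1}$ and
\[
R=GAG',\qquad q=\eta\eta'\|R\|_\HS,\qquad \nu=N\eta\eta',\qquad \psi=(Nt)^{-1/2}.
\]
Since $G'$ is $G(w)$ or its transpose, it obeys \eqref{eq:ward}, and hence
\begin{equation}\label{eq:trivial}
R_{kl}\prec(\tau\tau')^{-1/2}\leq1/t.
\end{equation}

In case (a), $q$ controls the Hilbert--Schmidt norm of the block of $A$ between the eigenvectors with eigenvalues in two windows around $\re z$ and $\re w$. The second bound in the next lemma is therefore a weak form of quantum unique ergodicity. The idea of deducing such a bound from the expectation of a nonnegative trace with two resolvents is taken from \cite{YY,GHW}; see also \cite{CES}. Equation \eqref{eq:row} below is a version of the self-consistent equation of \cite{EKYY}.

\begin{lemma}\label{lem:que}
If $z,w\in\cD$ and $\psi\leq N^{-1/100}$, then
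\begin{equation}\label{eq:que}
\max_i\|R_{ii}\|_2\leq C+\OO_\prec\Big(\frac{\psi+(\omega\vee\omega')^{-1/2}}t\Big),\qquad \E q^2\prec\nu+\psi .
\end{equation}
\end{lemma}

\begin{proof}
We first derive an equation for $r_i=R_{ii}$. Let $R^{(i)}=G^{(i)}AG'^{(i)}$, which is independent of row $i$ of $H$. By \eqref{eq:schur2},
\[
\frac{r_i}{G_{ii}G'_{ii}}=A_{ii}+\sum_{k,l}H_{ik}R^{(i)}_{kl}H'_{li}=A_{ii}+\sum_{k\neq i}\Sigma_{ik}R^{(i)}_{kk}+\xi_i,
\]
where the second equality defines $\xi_i$. Averaging over row $i$ shows that $\E\xi_i=0$ and $\E|\xi_i|^2\leq CN^{-2}\E\|R^{(i)}\|_\HS^2$. By \eqref{eq:schur} and \eqref{eq:ward}, for $k,l\neq i$,
\[
R^{(i)}_{kl}-R_{kl}=-\frac{G_{ki}}{G_{ii}}R_{il}-R_{ki}\frac{G'_{il}}{G'_{ii}}+\frac{G_{ki}G'_{il}}{G_{ii}G'_{ii}}r_i\prec\psi\big(|R_{il}|+|R_{ki}|+|r_i|\big).
\]
Also $mm'/(G_{ii}G'_{ii})=1+\OO_\prec(\psi)$ and $|\Sigma_{ik}|\leq C/N\leq C\psi$. Set
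\[
\fb_i=|r_i|+\Big(\frac1N\sum_k\big(|R_{ik}|^2+|R_{ki}|^2\big)\Big)^{1/2},\qquad K=\frac{1+\|q\|_2}\nu .
\]
Since $\|R\|_\HS/N=q/\nu$, the estimates above give
\begin{equation}\label{eq:row}
r_i=mm'\big(A_{ii}+(\Sigma r)_i+\xi_i\big)+\Delta_i,\qquad \Delta_i\prec\psi\fb_i,\qquad \|\xi_i\|_2\prec K+\psi\|\fb_i\|_2 .
\end{equation}

Next we separate the constant mode. For a small $c_0>0$, let $\Sigma^0_{ik}=S_{ik}-c_0/N\geq0$ in case (a), and $\Sigma^0=T$ in case (b). The matrix $(|\Sigma^0_{ik}|)$ is symmetric with row sums at most $1-c_0$, so its norm on $\ell^\infty$ and on $\ell^2$ is at most $1-c_0$. In case (a) we have $(\Sigma r)_i=(\Sigma^0r)_i+c_0\av R$, and
\[
\av R=\frac{\av{AG(z)}-\av{AG(w)}}{z-w}.
\]
As $\Tr A=0$, \eqref{eq:input} and Lemma \ref{lem:dd} give $\|\av R\|_2\prec1/\nu\leq K$. In both cases, then, \eqref{eq:row} and $|mm'|\leq1$ yield
\begin{equation}\label{eq:contract}
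\|r_i\|_2\leq\sum_k|\Sigma^0_{ik}|\,\|r_k\|_2+C+\OO_\prec\big(K+\psi\|\fb_i\|_2\big).
\end{equation}

For the first claim, take the maximum over $i$ in \eqref{eq:contract}. We have $\fb_i\prec1/t$ by \eqref{eq:trivial}. Moreover $q\leq C\eta\|G\|_\HS\prec\sqrt\omega$, and likewise $q\prec\sqrt{\omega'}$. Since $\nu=(\tau\tau'\omega\omega')^{1/2}$, it follows that $K\prec t^{-1}(\omega\vee\omega')^{-1/2}$, and the first claim is proved.

For the second claim, take the quadratic mean over $i$ in \eqref{eq:contract}. Using $N^{-1}\sum_i\fb_i^2\leq2N^{-1}\sum_i|r_i|^2+4(q/\nu)^2$ and $\psi\leq N^{-1/100}$, we find that the quadratic means of $\|r_i\|_2$ and of $\|\fb_i\|_2$ are $\OO_\prec(1+K)$. Now take the expectation in \eqref{eq:row}, which removes $\xi_i$:
\[
(1-mm'\Sigma)\,\E r=mm'(A_{ii})_i+\E\Delta .
\]
In case (b), $1-mm'\Sigma$ has a bounded inverse on $\ell^2$. In case (a) the same holds on the orthogonal complement of the constant vectors, where $\Sigma=\Sigma^0$, and the vector $(A_{ii})_i$ lies in this invariant subspace. Pairing with $(A_{ii})_i$, we obtain in both cases
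\begin{equation}\label{eq:mean}
\E\av{AGAG'}=\frac1N\sum_iA_{ii}\,\E r_i\prec1+\psi K .
\end{equation}
Finally, $q^2=\eta^2\eta'^2\Tr(AG^*GAG'G'^*)$. Here $G^*G=(G-G^*)/(z-\bar z)$, and similarly for $G'$. So $q^2$ is $\nu/4$ times a signed sum of the four traces $\av{AGAG'}$ obtained by conjugating $z$, $w$, both or neither. These conjugations do not change $q$, $\nu$ or $\psi$. Thus \eqref{eq:mean} gives $\E q^2\prec\nu+\psi(1+\|q\|_2)$, which implies the second claim.
\end{proof}

The first bound in \eqref{eq:que} gives no gain on the microscopic scale. There we use the second bound, on a slightly larger scale.

\begin{lemma}\label{lem:diag}
For all $z,w\in\cD$, we have $\max_i\|R_{ii}\|_2\leq C+N^{-1/200}/t$.
\end{lemma}

\begin{proof}
Suppose first that $\omega\vee\omega'\geq N^{1/20}$. If $Nt\geq N^{1/40}$, the first bound in \eqref{eq:que} suffices. If not, then $\tau\vee\tau'\geq N^{1/20-1}\geq N^{1/40}t$, and \eqref{eq:trivial} suffices.

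Now suppose that $\omega\vee\omega'\leq N^{1/20}$. Multiply the imaginary parts of $z$ and $w$ by $N^{1/20}$, and mark the resulting quantities with a subscript $*$. By \eqref{eq:scales} we have $\eta_*,\eta'_*\leq CN^{-7/12}$, so $z_*,w_*\in\cD$ and $\nu_*\leq CN^{-1/6}$. By \eqref{eq:msize} we have $t_*\geq cN^{1/40}t$, so $\psi_*\prec N^{-1/80}$. Lemma \ref{lem:que} therefore gives $\|q_*\|_2\prec N^{-1/160}$. By the resolvent identity,
\[
R=G_*AG'+(G-G_*)AG'_*+(z-z_*)(w-w_*)\,GR_*G'.
\]
By \eqref{eq:ward}, the diagonal entries of the first two terms are $\OO_\prec((tt_*)^{-1/2})=\OO_\prec(N^{-1/80}/t)$. The $i$-th diagonal entry of the last term is at most $q_*\|G^*e_i\|\|G'e_i\|\prec q_*/t$ in modulus. Hence $\|R_{ii}\|_2\prec N^{-1/160}/t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:profile}]
Since $N^{-2}\leq t\leq C$, any bound of the form $C+N^{-c}/t$ is $\OO(t^{c/2-1})$. The matrices $A^{(i)}=\diag(NS_{ij}-1)_j$ are bounded and traceless. The error in \eqref{eq:P1} equals $N^{-1}\sum_i(G(z)A^{(i)}G(w))_{ii}$, so case (a) of Lemma \ref{lem:diag} applies.

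In \eqref{eq:P2} we may add the terms $i=j$, whose sum is $\OO(t^{-1/4})$ by \eqref{eq:crude}. For $\beta=1$ we then recover \eqref{eq:P1}. For $\beta=2$ we apply case (b) with $A=\diag(NT_{ij})_j$, for each $i$.

Because $\sum_iA^{(i)}=0$, the error in \eqref{eq:P3} equals $\sum_i(G_{ii}-m)\av{A^{(i)}G}$. By \eqref{eq:ward}, its $L^2$ norm is
\begin{equation}\label{eq:P3err}
\OO_\prec\Big(\frac{\sqrt\omega}{\rho\tau}\max_i\|\av{A^{(i)}G}\|_2\Big).
\end{equation}
Let $\sigma=1/400$. By \eqref{eq:input} we have $\av{A^{(i)}G}\prec1/(N\eta)=\rho/\omega$, so \eqref{eq:P3err} is $\OO_\prec(N^{-\sigma/2}/\tau)$ when $\omega\geq N^\sigma$. When $\omega\leq N^\sigma$, obtain $z_*\in\cD$ by multiplying $\im z$ by $N^\sigma$, and write
\[
\av{A^{(i)}G}=\av{A^{(i)}G_*}+(z-z_*)\av{GA^{(i)}G_*}.
\]
Here $\tau\leq N^{-2\sigma}$ by \eqref{eq:scales}. So \eqref{eq:input} and Lemma \ref{lem:diag} give
\[
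\|\av{A^{(i)}G}\|_2\prec N^{-\sigma}\rho/\omega+N^\sigma\eta\,N^{-2\sigma}/\tau\prec N^{-\sigma}\rho,
\]
and \eqref{eq:P3err} is again $\OO_\prec(N^{-\sigma/2}/\tau)$.
\end{proof}

\section{Loop Equation}\label{sec:loop}

We now evaluate $\E[\cL(z)F]$, with $\cL$ as in \eqref{eq:defL}, using the cumulant expansion of \cite{KKP}.

\begin{proposition}\label{prop:loop}
There is $c>0$ such that the following hold for $z\in\cD$.
\begin{itemize}
\item[(i)] Let $(\alpha_k,w_k)$ be a family of boundedly many pairs with $|\alpha_k|\leq1$ and $w_k\in\cD$. Assume that the family is invariant under complex conjugation; it may be empty. Let $t$ be the least value of $\tau$ at the points $z$ and $w_k$. Then $F=\exp(\ii\sum_k\alpha_kL_N(w_k))$ satisfies
\begin{equation}\label{eq:loop1}
\E[\cL(z)F]=\frac{2\ii}\beta\sum_k\alpha_k\E\big[\av{G(z)G(w_k)}F\big]+\OO(t^{c-1}).
\end{equation}
\item[(ii)] The function $F=\eta\overline{X(z)}$ satisfies
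\begin{equation}\label{eq:loop2}
|\E[\cL(z)F]|\leq\frac C\tau\big(1+(1+\omega^{-1})\|F\|_2\big).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
We treat both parts at once, setting $t=\tau$ in (ii). Note that $|F|=1$ in (i). Write $H=\sum_ax_aV_a$. Here the $x_a$ are the independent real variables $H_{ii}$, $\re H_{ij}$ and, if $\beta=2$, $\im H_{ij}$ for $i<j$. Each $V_a$ is a deterministic Hermitian matrix supported on one pair of positions $(i,j),(j,i)$. With $\partial_a=\partial/\partial x_a$, we have $\partial_aG=-GV_aG$ and $\partial_aF=\Tr(V_aM)$, where
\[
M=\ii F\sum_k\alpha_kG(w_k)\ \text{ in (i)},\qquad M=-\eta G(\bar z)^2\ \text{ in (ii)}.
\]
Let $f_a=\Tr(V_aG)F$, so that $\sum_ax_af_a=\Tr(HG)F=(N+z\Tr G)F$. Expand $f_a$, $\partial_af_a$ and $\partial_a^2f_a$ around $x_a=0$, and use the Cauchy--Schwarz inequality on the remainders. This gives
\begin{equation}\label{eq:cumulant}
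\E[x_af_a]=\E[x_a^2]\,\E[\partial_af_a]+\tfrac12\E[x_a^3]\,\E[\partial_a^2f_a]+\OO\big(N^{-2}\|\sup|\partial_a^3f_a|\,\|_2\big),
\end{equation}
where the supremum is over all replacements of $x_a$ by a number of no larger modulus.

We first bound the last two terms. Call the matrices $G(z)$, $G(w_k)$ in (i), and $G(z)$, $G(\bar z)$, $\eta G(\bar z)^2$ in (ii), the \emph{basic} matrices. By the Ward identity, the entries of $\eta G^2$ are at most $\max_i|G_{ii}|$ in modulus, and $\|\eta G^2\|_\HS\leq\|G\|_\HS$. So every basic matrix satisfies \eqref{eq:crude} with $t$ in place of $\tau$. For $p\leq3$, the derivative $\partial_a^pf_a$ is a bounded linear combination of products of $p+1$ entries of basic matrices, each product possibly multiplied by $F$. All the indices belong to the pair $\{i,j\}$ attached to $a$. If $i\neq j$, each of the $p+1$ copies of $V_a$ contributes one index $i$ and one index $j$.

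For $p=2$ and $i\neq j$, the index $i$ thus occurs three times, so at least one entry in each product is off-diagonal. With overwhelming probability, a basic matrix $B$ satisfies $\sum_{i,j}|B_{ij}|\leq N\|B\|_\HS\leq CN^{3/2}t^{-9/16}$. Treating the $N$ terms with $i=j$ separately, we obtain
\[
\sum_a|\E[x_a^3]|\,\E|\partial_a^2f_a|\leq C\big(t^{-1/4}t^{-9/16}+N^{-1/2}t^{-3/8}\big)(1+\|F\|_2).
\]

For $p=3$, the replacement changes $x_a$ by at most $N^{-1/3}$ with overwhelming probability, and $N^{-1/3}t^{-1/8}=\oo(1)$. By the resolvent identity, the largest entry of each resolvent then at most doubles. The basic matrices therefore still have entries $\OO(t^{-1/8})$, and $F$ changes by $\OO(1)$. So the remainders in \eqref{eq:cumulant} sum to $\OO(t^{-1/2}(1+\|F\|_2))$.

It remains to compute the first term of \eqref{eq:cumulant}. We have
\[
\sum_a\E[x_a^2]\,\partial_af_a=-F\Big(\sum_{i,j}S_{ij}G_{ii}G_{jj}+\sum_{i\neq j}T_{ij}G_{ij}^2\Big)+\mathcal B,\qquad
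\mathcal B=\sum_{i,j}S_{ij}G_{ij}M_{ji}+\sum_{i\neq j}T_{ij}G_{ij}M_{ij}.
\]
Apply \eqref{eq:P2} and \eqref{eq:P3} to the sums in parentheses. Since $m^2+zm+1=0$, we have $N+z\Tr G+N^{-1}(\Tr G)^2+c_\beta\av{G^2}=\cL(z)$. Taking $c\leq3/16$, we conclude that
\[
\E[\cL(z)F]=\E\mathcal B+\OO\big(t^{c-1}(1+\|F\|_2)\big).
\]
In (i), evaluating $\mathcal B$ by \eqref{eq:P1} and \eqref{eq:P2} gives \eqref{eq:loop1}. In (ii), we use
\[
|\mathcal B|\leq\frac CN\|G\|_\HS\|M\|_\HS\leq\frac{C|\im\Tr G|}{N\eta}\leq\frac{C(N\rho+|X|)}{N\eta}=\frac C\tau\Big(1+\frac{|F|}\omega\Big),
\]
which gives \eqref{eq:loop2}.
\end{proof}

\section{Local Law}\label{sec:local}

The next proposition contains Theorem \ref{thm:local}, because $\omega\geq c$ when $|E|\leq2$ and $\eta\geq\ell(E)$.

\begin{proposition}\label{prop:local}
For $z\in\cD$, we have $\|X(z)\|_2\leq C(1+\omega^{-1})/\eta$.
\end{proposition}

\begin{proof}
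We may assume $\im z>0$. Let $W=\eta|X|$ and $J=\im\Tr G\geq0$. Then
\[
N\eta^2\cL(z)\overline X=W^2\big(\Tr G+Nm+Nz\big)+c_\beta\eta^2\,\overline X\Tr G^2 .
\]
The first term has imaginary part at least $W^2(J+N\rho)$. Since $|\Tr G^2|\leq J/\eta$, the second has modulus at most $JW\leq JW^2+J$. Multiplying \eqref{eq:loop2} by $N\eta$ therefore gives
\[
N\rho\,\|W\|_2^2\leq\E J+CN\rho\big(1+(1+\omega^{-1})\|W\|_2\big).
\]
Moreover $\E J\leq N\rho+\|X\|_2=N\rho(1+\omega^{-1}\|W\|_2)$. Hence $\|W\|_2^2\leq C+C(1+\omega^{-1})\|W\|_2$, and the claim follows.
\end{proof}

\section{Wegner Estimate}\label{sec:wegner}

Fix $E\in[-2,2]$, and write $\ell=\ell(E)$, $y_j=\lambda_j-E$ and $\fd=\min_j|y_j|$. We use the smoothed eigenvalue count
\[
\cN(\eta)=\eta\im\Tr G(E+\ii\eta)=\sum_j\frac{\eta^2}{y_j^2+\eta^2}.
\]
By \eqref{eq:msize} and Theorem \ref{thm:local}, for $z=E+\ii\eta$ with $0<\eta\leq\ell$,
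\begin{equation}\label{eq:micro}
N\rho+N|z+2m|\leq C/\ell,\qquad\text{and}\qquad \ell\,\|X(E+\ii\ell)\|_2+\|\cN(\ell)\|_2\leq C.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:wegner}]
Let $z=E+\ii\eta$ with $\delta\ell\leq\eta\leq\ell$, so that $z\in\cD$. Set
\[
Y(\eta)=\Tr G+\frac{Nz}2=X+\frac N2(z+2m),\qquad U(\eta)=\sum_j\frac{y_j^2}{(y_j^2+\eta^2)^2}.
\]
Completing the square gives $N\cL(z)=Y^2+c_\beta\Tr G^2-N^2(z+2m)^2/4$. We apply \eqref{eq:loop1} with $F=1$. Since $N/\tau=N\rho/\eta$, \eqref{eq:micro} yields
\begin{equation}\label{eq:first}
\E\big[Y^2+c_\beta\Tr G^2\big]=\OO\big(1/(\ell\eta)\big).
\end{equation}
We have $\im Y\geq\cN(\eta)/\eta$ and $\re\Tr G^2\leq U(\eta)$. By the Cauchy--Schwarz inequality,
\[
\big(\re Y(\eta)-\re Y(\ell)\big)^2=\Big(\sum_j\frac{y_j}{y_j^2+\eta^2}\cdot\frac{\ell^2-\eta^2}{y_j^2+\ell^2}\Big)^2\leq U(\eta)\,\cN(\ell).
\]
Also $\|Y(\ell)\|_2\leq C/\ell$ by \eqref{eq:micro}. The real part of \eqref{eq:first} thus gives
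\[
\frac{\E\cN(\eta)^2}{\eta^2}\leq\E\big[(2\cN(\ell)+1)U(\eta)\big]+\frac C{\ell\eta}.
\]
Multiply by $\eta$ and integrate. A direct computation shows that $\int_0^\ell\eta U(\eta)\rd\eta\leq\cN(\ell)/2$, so
\[
\E\int_{\delta\ell}^\ell\cN(\eta)^2\,\frac{\mathrm d\eta}\eta\leq\E\big[\cN(\ell)^2+\cN(\ell)\big]+C\leq C.
\]
On the event $\fd\leq\delta\ell$ we have $\cN(\eta)\geq1/2$ throughout the range of integration, so the integral is at least $\frac14\log(1/\delta)$. Markov's inequality finishes the proof.
\end{proof}

\section{Smoothing}\label{sec:smoothing}

We now move from the real axis to height $\ell(E)$. This step follows the idea of the corresponding ones in \cite{BM,BMP,Mody}.

\begin{proposition}\label{prop:smoothing}
Uniformly in $E\in[-2,2]$, we have $(\log N)^{-1/2}\big(L_N(E)-L_N(E+\ii\ell(E))\big)\to0$ in probability.
\end{proposition}

\begin{proof}
We keep the notation of Section \ref{sec:wegner}. By Theorem \ref{thm:wegner}, we may restrict to the event $\fd\geq\ell/\log N$. On this event $L_N(E)-L_N(E+\ii\ell)=\ii\int_0^\ell X(E+\ii\eta)\rd\eta$. For $0<\eta\leq\ell$,
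\[
\Big|\frac1{y_j-\ii\eta}-\frac1{y_j-\ii\ell}\Big|\leq\frac\ell{y_j^2+\ell^2}\cdot\frac{|y_j-\ii\ell|}{|y_j-\ii\eta|}\leq\frac\ell{y_j^2+\ell^2}\Big(1+\frac\ell{\fd\vee\eta}\Big),
\]
and $N|m(E+\ii\eta)-m(E+\ii\ell)|\leq C/\ell$ by \eqref{eq:micro}. Summing over $j$ and integrating in $\eta$, we obtain
\[
|L_N(E)-L_N(E+\ii\ell)|\leq\ell|X(E+\ii\ell)|+(2+\log\log N)\,\cN(\ell)+C.
\]
By \eqref{eq:micro}, the right side has expectation $\OO(\log\log N)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Write $\kappa_k=\kappa(E_k)$ and $\ell_k=\ell(E_k)$. For $1\leq k\leq n$ and $t\in[0,1]$, define
\[
z_k(t)=E_k+\ii\max\big\{\ell_k,\ 2t(t+\sqrt{\kappa_k})\big\},\qquad z_{k+n}(t)=\overline{z_k(t)}.
\]
A subscript $k$ marks quantities evaluated at $z_k(t)$, and a dot denotes the derivative in $t$. The point $z_k$ is at rest until a time $t_k\in(0,1)$, and it ends with $2\leq\eta_k\leq5$.

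For $t>t_k$, \eqref{eq:msize} gives $\rho_k\sim|z_k+2m_k|\sim t+\sqrt{\kappa_k}\sim|\dot z_k|$. Recalling that $\omega_k\sim1$ at time $t_k$, and using \eqref{eq:mid}, we get
\begin{equation}\label{eq:path}
\tau_k\sim t\vee t_k,\qquad \omega_k\geq c\,(1\vee t/t_k),\qquad \frac{\dot m_k}{m_k}=-\frac{\dot z_k}{z_k+2m_k}=\OO(\mathbf 1_{t>t_k}).
\end{equation}
Fix $u,v\in\R^n$, let $\theta=\sqrt{\beta/\log N}$, and set $\alpha_k=\theta(u_k-\ii v_k)/2$ and $\alpha_{k+n}=\overline{\alpha_k}$. We study
\[
\phi(t)=\E F,\qquad F=\exp\Big(\ii\sum_{k=1}^{2n}\alpha_kL_N(z_k)\Big)=\exp\Big(\ii\theta\sum_{k=1}^n\big(u_k\re L_N(z_k)+v_k\im L_N(z_k)\big)\Big).
\]

\begin{proposition}\label{prop:char}
We have $\phi(0)=e^{\Lambda(0)}(1+\OO(\theta))$, where
\[
\Lambda(t)=\frac{\ii c_\beta}2\sum_{k=1}^{2n}\alpha_k\log(1-m_k^2)+\frac1\beta\sum_{k,l=1}^{2n}\alpha_k\alpha_l\log(1-m_km_l).
\]
\end{proposition}

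\begin{proof}
Since $\partial_zL_N=-X$, the last identity in \eqref{eq:path} gives
\begin{equation}\label{eq:phidot}
\dot\phi=\ii\sum_k\alpha_k\frac{\dot m_k}{m_k}\,(z_k+2m_k)\,\E[X(z_k)F].
\end{equation}
Let $t>t_k$. The discs of radius $\eta_l/2$ around the points $z_l$ lie in $\cD$, and $\omega\geq c$ on them. Recall that $\av{G(z)G(w)}=(s(z)-s(w))/(z-w)$. By Proposition \ref{prop:local}, Lemma \ref{lem:dd}, \eqref{eq:mid} and \eqref{eq:path}, for every $l$,
\[
\Big\|\av{G(z_k)G(z_l)}-\frac{m_km_l}{1-m_km_l}\Big\|_2\leq\frac C{N\eta_k\eta_l}=\frac C{\sqrt{\tau_k\tau_l\omega_k\omega_l}}\leq Ct_k^{1/2}t^{-3/2}.
\]
The same bound holds for $N^{-1}\E|X(z_k)|^2\leq C/(N\eta_k^2)$. Since $\tau_l\geq ct$ for all $l$, the loop equation \eqref{eq:loop1} at $z_k$ becomes
\[
(z_k+2m_k)\,\E[X(z_k)F]=\Big(-\frac{c_\beta m_k^2}{1-m_k^2}+\frac{2\ii}\beta\sum_l\frac{\alpha_lm_km_l}{1-m_km_l}\Big)\phi+\OO\big(t^{c-1}+t_k^{1/2}t^{-3/2}\big).
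\]
Substituting in \eqref{eq:phidot}, we recognize the derivative of $\Lambda$:
\[
\dot\phi=\dot\Lambda\,\phi+\OO\Big(\theta\sum_k\mathbf 1_{t>t_k}\big(t^{c-1}+t_k^{1/2}t^{-3/2}\big)\Big).
\]
The error term has integral $\OO(\theta)$ over $[0,1]$.

The first sum in $\Lambda$ is real, by conjugation symmetry. By \eqref{eq:mid} we have $|1-m_km_l|\geq c\min_j\tau_j\geq c/N$, so the second sum is $\OO(\theta^2\log N)=\OO(1)$. Hence $|e^{-\Lambda}|\leq C$, and integrating the derivative of $e^{-\Lambda}\phi$ gives
\[
e^{-\Lambda(0)}\phi(0)=e^{-\Lambda(1)}\phi(1)+\OO(\theta).
\]
At $t=1$ we have $\eta_k\geq2$ and $|m_k|\leq1/2$. So $\Lambda(1)=\OO(\theta)$, and $\phi(1)=1+\OO(\theta)$ by Lemma \ref{lem:global}.
\end{proof}

It remains to evaluate $\Lambda(0)$, which is a deterministic computation.

\begin{lemma}\label{lem:cov}
At $t=0$, for $1\leq k,l\leq n$,
\[
|1-m_k^2|^2\sim\kappa_k\vee N^{-2/3},\qquad |1-m_k\overline{m_l}|\,|1-m_km_l|\sim d_{kl},\qquad \frac{|1-m_k\overline{m_l}|}{|1-m_km_l|}\sim\frac{d_{kl}}{\kappa_k}\wedge1 .
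\]
\end{lemma}

\begin{proof}
Let $P=\rho_k+\rho_l+|E_k-E_l|$. We have $1-m_km_l=-m_k(z_k+m_k+m_l)$, and $\re m_k=-E_k/2+\OO(\rho_k)$ by \eqref{eq:msize}. Both $z_k+m_k+m_l$ and $\overline{m_l}-m_k$ therefore have real part $(E_k-E_l)/2+\OO(\rho_k+\rho_l)$, and imaginary part of modulus comparable to $\rho_k+\rho_l$. Thus
\[
|1-m_km_l|\sim|m_k-\overline{m_l}|\sim P.
\]
Taking $l=k$ gives the first claim.

The function $\ell$ is $1$-Lipschitz, so $|z_k-\overline{z_l}|\sim d_{kl}$. By \eqref{eq:mid}, $|1-m_k\overline{m_l}|\sim|z_k-\overline{z_l}|/|m_k-\overline{m_l}|\sim d_{kl}/P$, which gives the second claim. Finally,
\[
P^2\sim\kappa_k+\kappa_l+\ell_k+\ell_l+|E_k-E_l|^2\sim\kappa_k+d_{kl},
\]
because $|\kappa_k-\kappa_l|\leq|E_k-E_l|$ always, and $|E_k-E_l|\leq\kappa_k+\kappa_l$ when $|E_k-E_l|\leq1$. The ratio in the third claim is comparable to $d_{kl}/P^2$, so it follows as well.
\end{proof}

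\begin{proof}[Proof of Theorem \ref{thm:main}]
The logarithms in $\Lambda$ have bounded imaginary parts. Grouping conjugate terms, we find at $t=0$
\begin{multline*}
\Lambda(0)=\frac{\ii\theta c_\beta}2\sum_{k=1}^nu_k\log|1-m_k^2|\\
+\frac1{2\log N}\sum_{k,l=1}^n\Big((u_ku_l-v_kv_l)\log|1-m_km_l|+(u_ku_l+v_kv_l)\log|1-m_k\overline{m_l}|\Big)+\OO(\theta).
\end{multline*}
By Lemma \ref{lem:cov}, this equals
\[
\ii\theta\sum_ku_k\delta_k-\frac12\sum_{k,l}\big(a_{kl}u_ku_l+b_{kl}v_kv_l\big)+\oo(1).
\]
Since $u$ and $v$ are arbitrary, Proposition \ref{prop:char} and L\'evy's continuity theorem give the stated convergence with $L_N(E_k+\ii\ell_k)$ in place of $L_N(E_k)$. Proposition \ref{prop:smoothing} completes the proof.
\end{proof}

\appendix
\section{The Global Scale}

The following bound is of a classical kind. We include its proof, which does not use the local law.

\begin{lemma}\label{lem:global}
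If $|\im z|\geq2$, then $\|L_N(z)\|_2\leq C$.
\end{lemma}

\begin{proof}
We may assume $\im z=\eta\geq2$, so that $|m|$, $\|G\|$ and $\|G^{(i)}\|$ are at most $1/\eta\leq1/2$. Set $g_i=G_{ii}-m$ and $\Upsilon_i=1/G_{ii}-1/m$. By \eqref{eq:schur} and the Ward identity, $\sum_k|G_{kk}-G^{(i)}_{kk}|\leq1/\eta$. Using \eqref{eq:schur} again, together with $1/m=-z-m$, we get
\[
\Upsilon_i=-(Sg)_i+\zeta_i+\OO(1/N),\qquad \E\zeta_i=0,\qquad \E|\zeta_i|^2\leq C/N.
\]
Here $\zeta_i$ is $H_{ii}$ minus the fluctuation of the quadratic form in \eqref{eq:schur} with respect to row $i$. We also have the identities
\[
g_i=-mG_{ii}\Upsilon_i=-m^2\Upsilon_i+m^2G_{ii}\Upsilon_i^2 .
\]
The first gives $\max_i\|\Upsilon_i\|_2\leq\frac14\max_i\|\Upsilon_i\|_2+CN^{-1/2}$, so $\E|\Upsilon_i|^2\leq C/N$. The second then gives $\max_i|\E g_i|\leq\eta^{-2}(\max_i|\E g_i|+C/N)$, so $|\E X(z)|\leq C\eta^{-2}$. Integrating from $z$ up to infinity, where $\E L_N$ vanishes, shows that $|\E L_N(z)|\leq C$.

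For the variance, let $\lambda^{(i)}_j$ be the eigenvalues of $H$ with row and column $i$ deleted. By Cramer's rule,
\[
\sum_j\log(z-\lambda_j)-\sum_j\log(z-\lambda^{(i)}_j)=\log(-1/G_{ii}),
\]
where the branch is fixed by letting $\eta\to\infty$. The numbers $-1/G_{ii}$ and $-1/m$ have imaginary part at least $\eta$, so their logarithms differ by at most $|\Upsilon_i|/\eta$. Thus $L_N(z)$ is within $|\Upsilon_i|$ of a variable independent of row $i$. The Efron--Stein inequality, applied to the independent blocks $(H_{ij})_{j\geq i}$, gives $\Var L_N(z)\leq\sum_i\E|\Upsilon_i|^2\leq C$.
\end{proof}

\end{document}
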